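\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Gabor Shearlets Revisited:\\ A Counterexample and a Short Proof of Optimal Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodmann, Kutyniok, and Zhuang introduced cone-adapted Gabor shearlets as tight frames with redundancy arbitrarily close to one. Their main theorem asserts that these systems approximate cartoon-like functions with squared error $O(N^{-2}(\log N)^3)$. In this paper, we show that this theorem is false as stated: for a cartoon with one straight edge, every combination of $N$ Gabor shearlets has squared error at least $c/N$. The cause is the use of chirp modulations in place of translations. We then restore translations, obtain unit norm tight frames of any prescribed redundancy $r>1$, and prove the asserted estimate for them. The proof covers a general class of band-limited shearlet frames and allows edges with corners. It consists of Green's formula, one integration by parts along the edge, and a counting argument.
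\end{abstract}

\section{Introduction}

Directional representation systems are commonly judged by how well they approximate cartoon-like functions, which are $C^2$ away from a $C^2$ edge. If $f_N$ is built from the $N$ largest coefficients of such a function $f$, then wavelets give a squared error of order $N^{-1}$. Cand\`es and Donoho \cite{CD04} proved that curvelets achieve
\begin{equation}\label{eq:rate}
\|f-f_N\|_2^2\le c\,N^{-2}(\log N)^3,
\end{equation}
which is optimal up to the logarithm. The same estimate was obtained for band-limited shearlets in \cite{GL07} and for compactly supported shearlets in \cite{KL11}, and it was transferred to systems of parabolic molecules in \cite{GK14}. All of these systems are redundant.

\subsection{Key Problem}

The Gabor shearlets of Bodmann, Kutyniok, and Zhuang \cite{BKZ15} were designed to make the redundancy as small as desired. The properties claimed for them are
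\begin{itemize}
\item[(P1$^*$)] unit norm and tightness, with frame bound arbitrarily close to one,
\item[(P2$^*$)] polynomial decay in space,
\item[(P3)] a two-scale relation implemented by standard wavelet filters,
\item[(P4)] the estimate \eqref{eq:rate}, for the cone-adapted system with Meyer filters.
\end{itemize}
Property (P4) is the main result, \cite[Theorem~5.1]{BKZ15}. (Numbered references are to the arXiv version.) The problem considered here is to find a simple proof of it. It turns out that (P4) is false for the system of \cite{BKZ15}, so no proof of the original statement exists. The system has to be changed first.

\subsection{What Goes Wrong with Chirps?}

At scale $j$, a Gabor shearlet occupies frequencies $|\xi_1|\asymp4^j$ and is positioned by the chirp $\exp(\pi i n16^{-j}\xi_1|\xi_1|)$. Heuristically, this factor moves the frequency $\xi_1$ to the location $x_1=-n16^{-j}|\xi_1|$, which varies by a fixed proportion across the band. An element placed at distance one from the origin is therefore spread over a length of order one instead of $4^{-j}$, and it cannot resolve an edge there. Section~\ref{sec:counter} turns this observation into a proof.

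\subsection{Our Contributions}

We prove three results.
\begin{itemize}
\item \emph{A counterexample} (Theorem~\ref{thm:counter}). There is a cartoon-like function whose squared distance from every combination of $N$ cone-adapted Gabor shearlets is at least $c/N$.
\item \emph{A corrected system} (Theorem~\ref{thm:frame}). For every $r>1$, Gabor windows combined with ordinary translations give a unit norm $r$-tight frame of Schwartz functions.
\item \emph{A short proof of optimal sparsity} (Theorem~\ref{thm:main}). The estimate \eqref{eq:rate} holds for a class of band-limited shearlet frames which includes the corrected system.
\end{itemize}
Thus (P1$^*$), (P2$^*$), and (P4) can be achieved together. We do not claim (P3) for the corrected system.

For band-limited frames the rate \eqref{eq:rate} is well known, and the point of the third result is its proof. The arguments of \cite{CD04,GL07} cut $f$ into fragments and estimate their Fourier transforms, with derivatives, along rays. The transfer in \cite{GK14} takes the result of \cite{CD04} as input. The spatial argument of \cite{KL11} distinguishes several positions of the edge relative to the shearlet. Our proof uses no partition of unity in space, no Radon transform, no straightening of the edge, and no earlier approximation theorem.

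Several ingredients are borrowed. The closest earlier proof is that of \cite{KL11}. The sizes and numbers of edge coefficients in Subsection~\ref{sec:edge} match those found there, and the use of the frame inequality for the smooth part follows that paper. Edges with corners were treated for compactly supported shearlets in \cite{KL12}. Converting area integrals to boundary integrals is classical for Fourier transforms of characteristic functions \cite{Her62}, and was applied to edge detection by shearlets in \cite{GL09}. Our frames are painless expansions in the sense of \cite{DGM86}, and smooth shear frames were normalized to tight ones in a similar way in \cite{HZ15}.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} fixes the function classes and the systems. Section~\ref{sec:counter} contains the counterexample and Section~\ref{sec:construction} the corrected construction. Section~\ref{sec:approx}, which depends only on the definitions in Section~\ref{sec:prelim}, proves the approximation estimate.

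\section{Revisited: Cartoons, Gabor Shearlets, and Shearlets}\label{sec:prelim}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and the weight $\omega(x)=(1+|x|)^{-5}$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on fixed data, and $X\asymp Y$ if also $Y\lesssim X$.

Let $\{\psi_\mu\}$ be an $r$-tight frame, that is, $\sum_\mu|\ip f{\psi_\mu}|^2=r\|f\|_2^2$ for all $f\in L^2(\bR^2)$. If $I_N$ indexes the $N$ largest coefficients of $f$ in magnitude, we put $f_N=r^{-1}\sum_{\mu\in I_N}\ip f{\psi_\mu}\psi_\mu$. Since the synthesis operator has norm $\sqrt r$,
\begin{equation}\label{eq:tail}
\|f-f_N\|_2^2\le r^{-1}\sum_{\mu\notin I_N}|\ip f{\psi_\mu}|^2 .
\end{equation}

\subsection{Cartoon-Like Functions}

The class $\cE^2(A)$ of \cite{BKZ15} consists of the functions $f_0+f_1\chi_B$, where $f_0,f_1\in C^2([0,1]^2)$ have $C^2$ norm at most one and are extended by zero, and
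\[
B=\{x\in[0,1]^2:|x|\le\rho(\theta)\},\qquad 0<\rho\le\rho_0\le1,\qquad|\rho''|\le A,
\]
in polar coordinates. In \cite{CD04,KL11}, $B$ is instead a translate of a full star-shaped set. Our counterexample works under both conventions, and our positive result holds for the following larger class.

\begin{definition}
The class $\cF(A)$ consists of the functions $f_0\chi_{B_0}+f_1\chi_{B_1}$ with these properties. Each $f_i\in C^2([0,1]^2)$ is real and has $C^2$ norm at most $A$. Each $B_i\subseteq[0,1]^2$ is bounded by a simple closed curve made of at most $A$ regular $C^2$ arcs, each of length and curvature at most $A$.
\end{definition}

Taking $B_0=[0,1]^2$, we see that every $f\in\cE^2(A)$ lies in some $\cF(A')$. Here $A'$ depends only on $A$ and the curvature bound of the edge, and hence only on $A$ and $\min\rho$.

\subsection{Cone-Adapted Gabor Shearlets}\label{sec:gabor}

We recall what we need from \cite[Definition~4.2]{BKZ15}. The construction uses the area-preserving coordinates
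\[
u=\tfrac12\xi_1|\xi_1|,\qquad s=\xi_2/\xi_1 .
\]
Let $\phi$ and $\psi_1,\dots,\psi_{15}$ be the orthonormal scaling function and wavelets of a $16$-band multiresolution analysis, and let $j_0$ be the coarsest scale. The \emph{radial factors}
\begin{equation}\label{eq:radial}
e(u)=4^{-j}\,\widehat\psi(16^{-j}u)\,e^{2\pi in16^{-j}u},\qquad n\in\bZ,
\end{equation}
where either $\psi=\phi$ and $j=j_0$, or $\psi=\psi_\ell$ and $j\ge j_0$, are orthonormal in $L^2(\bR)$. We assume that each of the sixteen generators satisfies
\begin{equation}\label{eq:mild}
\widehat\psi\in C^1(\bR),\qquad|\widehat\psi(u)|+|u\,\widehat\psi\,'(u)|\lesssim|u|^{-1/2}.
\end{equation}
This holds in the Meyer case, for which (P4) is asserted, because then $\widehat\psi$ is $C^1$ with compact support.

A horizontal Gabor shearlet has Fourier transform $\Xi_h[e(u)v(s)]$. Here $e$ is a radial factor, and $v$ is a dilated, shifted, and modulated periodic Gabor window, restricted to $|s|<1$. The map $\Xi_h$ adds multiples of the two quarter-turn rotations of its argument, which are supported in the vertical cone, and then multiplies by $H_+$. Vertical elements are built similarly, with final factor $\overline{H_-}$. The filters are
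\[
H_\pm=H\Big(\pm\frac{1+is}{1-is}\Big)=H(\pm e^{2i\arctan s}),
\]
where $H$ is Meyer's low-pass filter. Since $H(e^{i\theta})=1$ and $H(-e^{i\theta})=0$ for $|\theta|\le\pi/3$, we have $H_+=1$ and $H_-=0$ for $|s|\le1/\sqrt3$. This gives the only further property that we shall use.
\begin{itemize}
\item[(G)] On the sector $|s|\le1/2$, the Fourier transform of each cone-adapted Gabor shearlet is zero or of the form $e(u)v(s)$ with a radial factor $e$.
\end{itemize}

\subsection{Band-Limited Shearlet Systems}

Parabolic scaling and shearing are combined in the linear maps
\[
M_{j,k}x=(4^jx_1+2^jkx_2,\;2^jx_2).
\]

\begin{definition}\label{def:system}
A \emph{band-limited shearlet system} with constant $C_0$ consists of a low-pass family $G_0(\cdot-z)$, $z\in Z_0$, with $|G_0|\le C_0\omega$, a horizontal family
\begin{equation}\label{eq:shearlet}
\psi_{\nu,z}(x)=2^{3j/2}G_\nu(M_\nu x-z),\qquad M_\nu=M_{j,k_\nu},\quad j\ge0,\ \nu\in\cN_j,\ z\in Z_\nu,
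\end{equation}
and a vertical family of the same kind with $x_1$ and $x_2$ interchanged. We require the following.
\begin{itemize}
\item[{\rm(S1)}] For $\nu\in\cN_j$, the function $\widehat G_\nu$ is supported in $\Omega=\{C_0^{-1}\le|\eta_1|\le C_0,\ |\eta_2|\le C_0\}$, and $\|\widehat G_\nu\|_{C^5}\le C_0$.
\item[{\rm(S2)}] For $\nu\in\cN_j$ we have $|k_\nu|\le2^j$, and each interval of length one contains $k_\nu$ for at most $C_0$ indices $\nu\in\cN_j$.
\item[{\rm(S3)}] Each unit square contains at most $C_0$ points of $Z_0$ and of each $Z_\nu$.
\end{itemize}
\end{definition}

In particular, $\#\cN_j\lesssim2^j$. In the frequency domain,
\begin{equation}\label{eq:eta}
\widehat\psi_{\nu,z}(\xi)=2^{-3j/2}\widehat G_\nu(\eta)e^{-2\pi iz\cdot\eta},\qquad\xi=M_\nu^T\eta=\big(4^j\eta_1,\;2^j(\eta_2+k_\nu\eta_1)\big).
\end{equation}

\section{Gabor Shearlets Based on Chirps: A Counterexample}\label{sec:counter}

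The next result holds however the $N$ elements and their coefficients are chosen. It is also independent of the angular windows and of the redundancy.

\begin{theorem}\label{thm:counter}
Consider a cone-adapted Gabor shearlet system as in Subsection~\ref{sec:gabor}. For every $A>0$ there exist $f\in\cE^2(A)$ and $c>0$ such that
\[
\|f-g\|_2^2\ge c\,N^{-1}
\]
for every $N\ge1$ and every linear combination $g$ of $N$ elements of the system. In particular, \cite[Theorem~5.1]{BKZ15} is false.
\end{theorem}

We use van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Ste93}: if $\varphi$ is real and smooth with $|\varphi''|\ge\Lambda>0$ on a compact interval $I$, and $\alpha\in C^1(I)$, then
\begin{equation}\label{eq:vdc}
\Big|\int_I\alpha\,e^{i\varphi}\Big|\le C\Lambda^{-1/2}\Big(\sup_I|\alpha|+\int_I|\alpha'|\Big)
\end{equation}
with an absolute constant $C$.

\begin{proof}
\emph{Step 1: The cartoon.} Take a smooth, positive, periodic $\rho_1$ which equals $1/\cos\theta$ near $\theta=\pi/4$. For small $a>0$ the radius function $\rho=a\rho_1$ is admissible, and $B$ coincides with $\{x_1\le a\}$ near the point $(a,a)$. Choose real $p,q\in C_c^\infty(\bR)$, supported close to $a$ and of small $C^2$ norm, with $q(a)\ne0$, $p\not\equiv0$, and $\int p=0$. Then
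\[
f(x)=q(x_1)p(x_2)\chi_B(x)=h(x_1)p(x_2),\qquad h=q\chi_{(-\infty,a]},
\]
belongs to $\cE^2(A)$. Under the convention of \cite{CD04} we translate $B$ and $f$ by $(\frac12,\frac12)$. This is harmless, since we only use that the jump lies on a line $x_1=a>0$.

Integration by parts shows that $t\,\widehat h(t)$ is bounded and that
\begin{equation}\label{eq:hhat}
2\pi it\,\widehat h(t)=-q(a)e^{-2\pi iat}+o(1),\qquad t\to\infty .
\end{equation}
In the coordinates $(u,s)$, the function $\widehat f$ becomes $F_s(u)=\widehat h(t)\widehat p(st)$, where $u=t|t|/2$. Since $du=|t|\,dt$ and $\widehat p(0)=0$, we have, uniformly in $s\neq0$,
\begin{equation}\label{eq:Fs}
\|F_s\|_{L^2(\bR)}^2\lesssim\int_\bR|\widehat p(t)|^2\frac{dt}{|t|}<\infty .
\end{equation}

\emph{Step 2: A test function which detects the edge.} For $R\ge1$, let
\[
U_R(u)=R^{-1}e^{-2\pi ia\sqrt{2u}}\,\chi_{[R^2/2,\,2R^2]}(u),\qquad\text{so that }\|U_R\|^2=3/2 .
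\]
By \eqref{eq:hhat}, as $R\to\infty$ and uniformly in $\sigma$,
\[
\ip{F_{\sigma/R}}{U_R}=\frac1R\int_R^{2R}t\,\widehat h(t)e^{2\pi iat}\,\widehat p(\sigma t/R)\,dt\longrightarrow-\frac{q(a)}{2\pi i}\int_1^2\widehat p(\sigma t)\,dt .
\]
The limit is an entire function of $\sigma$. It is not identically zero, because its Taylor coefficients are nonzero multiples of those of $\widehat p$. Hence there are an interval $J\subseteq(0,1/2]$ of positive length and constants $c_1>0$, $R_0\ge1$ with
\begin{equation}\label{eq:detect}
|\ip{F_s}{U_R}|\ge c_1\qquad\text{for }s\in R^{-1}J,\ R\ge R_0 .
\end{equation}

\emph{Step 3: Every radial factor is almost orthogonal to $U_R$.} By \eqref{eq:radial} and \eqref{eq:mild}, each radial factor has the form $e(u)=\alpha(u)e^{2\pi i\tau u}$ with $\tau\in\bR$ and $|\alpha(u)|+|u\alpha'(u)|\lesssim|u|^{-1/2}$, uniformly in $j$ and $n$. Thus
\[
\ip e{U_R}=R^{-1}\int_{R^2/2}^{2R^2}\alpha(u)\,e^{2\pi i(\tau u+a\sqrt{2u})}\,du .
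\]
On this interval $\sup|\alpha|+\int|\alpha'|\lesssim R^{-1}$. Whatever the value of $\tau$, the second derivative of the phase has modulus $2\pi a(2u)^{-3/2}\gtrsim R^{-3}$. So \eqref{eq:vdc} gives
\begin{equation}\label{eq:spread}
|\ip e{U_R}|\lesssim R^{-1}\cdot R^{3/2}\cdot R^{-1}=R^{-1/2}.
\end{equation}

\emph{Step 4: Conclusion.} Write $\widehat g$ as $g_s(u)$ in the coordinates $(u,s)$. By (G), there are $N$ radial factors whose span contains $g_s$ for almost every $|s|\le1/2$. Let $P$ be the orthogonal projection onto this span. Orthonormality and \eqref{eq:spread} give $\|PU_R\|^2\lesssim N/R$. By \eqref{eq:Fs}, we can fix $C_1\ge R_0$, independent of $N$ and $g$, such that $\|F_s\|\,\|PU_R\|\le c_1/2$ for $R=C_1N$. For almost every $s\in R^{-1}J$, \eqref{eq:detect} now yields
\[
\|F_s-g_s\|\,\|U_R\|\ge|\ip{F_s-g_s}{U_R-PU_R}|=|\ip{F_s}{U_R}-\ip{F_s}{PU_R}|\ge c_1/2 .
\]
The coordinates preserve area, so
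\[
\|f-g\|_2^2\ge\int_{R^{-1}J}\|F_s-g_s\|^2\,ds\ge\frac{c_1^2|J|}{6C_1N}.\qedhere
\]
\end{proof}

This locates the gap in \cite{BKZ15}. The proof of Theorem~5.2 there takes each edge fragment to be centered at the origin. Moving a fragment multiplies its Fourier transform by a plane wave. For ordinary shearlets this only shifts the sampling grid, but a plane wave cannot be absorbed into the chirps.

\section{Gabor Shearlets Based on Translations}\label{sec:construction}

Chirps were introduced in \cite{BKZ15} because a shearlet occupies a trapezoid in frequency, while a lattice of translations is matched to a parallelogram. The difference in area appears as redundancy. It can also be made small by cutting each scale into narrow radial bands, since a short trapezoid nearly fills a parallelogram.

\subsection{Construction}

Fix $r>1$ and an integer $L\ge1$ with $\lambda:=4^{1/L}<r$. For a small $\kappa\in(0,1/8)$, take a Meyer-type Gabor window $w\in C^\infty(\bR)$ which vanishes outside $(-\kappa,1+\kappa)$ and satisfies $w\ge1/2$ on $[0,1]$ and $\sum_{k\in\bZ}w(\cdot-k)^2=1$.

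For integers $j\ge0$, $0\le\ell<L$, $-2^j\le k<2^j$ and a sign $\pm$, collected in an index $\nu$ with $k_\nu=k$, define the horizontal window
\[
b_\nu(\xi)=w\big(\log_\lambda|\xi_1|-jL-\ell\big)\,w\big(2^j\xi_2/\xi_1-k\big)\,\chi_{\{\pm\xi_1>0\}} .
\]
In the coordinates \eqref{eq:eta}, it equals $w(\log_\lambda|\eta_1|-\ell)\,w(\eta_2/\eta_1)$ on $\{\pm\eta_1>0\}$. Vertical windows, and all objects attached to them, are obtained by interchanging the coordinates. Let $b_0$ be real and smooth, equal to one on $[-1,1]^2$, and zero outside $(-\lambda^\kappa,\lambda^\kappa)^2$.

At each point only boundedly many windows are nonzero, and one of them is at least $1/4$. Hence $S=\sum_\nu b_\nu^2$, summed over all windows, is smooth and at least $1/16$. We put
\[
W_\nu=b_\nu/\sqrt S,\qquad V_\nu(\eta)=W_\nu(M_\nu^T\eta),
\]
with $M_0=I$, so that $\sum_\nu W_\nu^2=1$. Away from the diagonals and the central square, $S=1$ and the windows are unchanged.

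\begin{lemma}\label{lem:windows}
For sufficiently small $\kappa$, the following hold uniformly in $\nu$.
\begin{itemize}
\item[{\rm(i)}] The derivatives of $V_\nu$ of any fixed order are bounded.
\item[{\rm(ii)}] $V_\nu$ is supported in an axis-parallel rectangle of area $r\|V_\nu\|_2^2$ whose side lengths are $\asymp1$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $b_0$ and a horizontal window $b_\nu$ with sign $+$. On the support of any window of scale $j$ we have $4^j\lambda^{-\kappa}\le\|\xi\|_\infty\le4^{j+1}\lambda^\kappa(1+\kappa)$. So for small $\kappa$, overlapping windows differ in scale by at most one, and $b_0$ overlaps only scale $0$. Consequently, the support of a vertical window can meet that of $b_\nu$ only where
\begin{equation}\label{eq:seam}
|\xi_2/\xi_1|\ge(1+\kappa2^{1-j})^{-1}\ge1-2\kappa2^{-j}.
\end{equation}

(i) Put $\sigma=2^j\xi_2/\xi_1=k+\eta_2/\eta_1$. Up to bounded factors and additive constants, the arguments of $w$ in an overlapping horizontal window are $\log\eta_1$ and $\sigma$. In an overlapping vertical window they are $\log\eta_1+\log|\sigma|$ and $4^j/\sigma$, where $|\sigma|\ge2^{j-1}$ by \eqref{eq:seam}. All these functions have uniformly bounded $\eta$-derivatives of each positive order on the relevant sets. Since $S\ge1/16$, the claim follows from the chain rule. For $V_0$ it is clear.

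(ii) The support of $V_\nu$ lies in the rectangle
\[
[\lambda^{\ell-\kappa},\lambda^{\ell+1+\kappa}]\times[-\kappa\lambda^{\ell+1+\kappa},(1+\kappa)\lambda^{\ell+1+\kappa}].
\]
On the trapezoid $\lambda^{\ell+\kappa}<\eta_1<\lambda^{\ell+1-\kappa}$, $2\kappa<\eta_2/\eta_1<1-2\kappa$, all other windows vanish, the vertical ones by \eqref{eq:seam}. Thus $V_\nu=1$ there. As $\kappa\to0$, the ratio of the two areas tends to $2\lambda/(1+\lambda)<r$. For $V_0$, the squares of half-sides $\lambda^{\kappa}$ and $\lambda^{-\kappa}$ play the same roles, and the ratio tends to one. For small $\kappa$, the area of the rectangle therefore lies between $\|V_\nu\|_2^2$ and $r\|V_\nu\|_2^2$. It remains to enlarge the rectangle about its center by a factor in $[1,\sqrt r]$.
\end{proof}

\begin{definition}\label{def:new}
Let $l_1,l_2$ be the side lengths of the rectangle in Lemma~\ref{lem:windows}(ii). The \emph{translation-based Gabor shearlet system} is the system of the form given in Definition~\ref{def:system} with
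\[
\widehat G_\nu=V_\nu/\|V_\nu\|_2,\qquad Z_\nu=l_1^{-1}\bZ\times l_2^{-1}\bZ .
\]
\end{definition}

\subsection{Frame Properties}

\begin{theorem}\label{thm:frame}
For every $r>1$, the system of Definition~\ref{def:new} is a band-limited shearlet system consisting of Schwartz functions. It is a unit norm $r$-tight frame for $L^2(\bR^2)$, and so has redundancy $r$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:windows} gives the Schwartz property, (S1), and (S3). Each shear $k$ occurs $2L$ times per scale and cone, which gives (S2). The elements have norm one by \eqref{eq:eta}. Parseval's identity on the rectangle of area $l_1l_2=r\|V_\nu\|_2^2$ yields
\[
\sum_{z\in Z_\nu}|\ip f{\psi_{\nu,z}}|^2=\frac{l_1l_2}{\|V_\nu\|_2^2}\int|\widehat f(\xi)|^2W_\nu(\xi)^2\,d\xi=r\int|\widehat f(\xi)|^2W_\nu(\xi)^2\,d\xi .
\]
Summing over $\nu$ completes the proof.
\end{proof}

\section{Optimal Sparse Approximations}\label{sec:approx}

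We first state the main result and reduce it to one estimate for the edge and one for the smooth region. These are proved in the last two subsections.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $\{\psi_\mu\}$ be a band-limited shearlet system with constant $C_0$ which is an $r$-tight frame for $L^2(\bR^2)$. Then, for all $f\in\cF(A)$ and $N\ge2$,
\[
\|f-f_N\|_2^2\le c\,N^{-2}(\log N)^3,
\]
where $c$ depends only on $A$, $C_0$, and $r$. In particular, the estimate holds for cartoon-like functions and the translation-based Gabor shearlets of any redundancy $r>1$.
\end{theorem}

We measure the sparsity of a sequence $c=(c_\mu)$ at threshold $\epsilon>0$ by the truncated sum
\[
T_\epsilon(c)=\sum_\mu\min(|c_\mu|,\epsilon).
\]
It is subadditive, increasing in each $|c_\mu|$, and satisfies $T_\epsilon(Cc)\le CT_\epsilon(c)$ for $C\ge1$. Moreover,
\begin{equation}\label{eq:T}
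\#\{\mu:|c_\mu|>\epsilon\}\le\epsilon^{-1}T_\epsilon(c),\qquad\sum_{|c_\mu|\le\epsilon}|c_\mu|^2\le\epsilon\,T_\epsilon(c).
\end{equation}
A \emph{bump of height $h$} is a sequence $(h\,\omega(y-z))_{z\in Z}$, where $y\in\bR^2$ and $Z$ satisfies (S3). Since $\min(x,\epsilon)\le\sqrt{x\epsilon}$ and $\sum_z\omega(y-z)^{1/2}\lesssim1$, such a bump has
\begin{equation}\label{eq:bump}
T_\epsilon\lesssim\min\big(h,\sqrt{h\epsilon}\big)\le\min\big(h,\,h^{2/3}\epsilon^{1/3}\big).
\end{equation}
At a single scale $j$, our goal is the bound
\begin{equation}\label{eq:goal}
T_\epsilon\big((c_{\nu,z})_{\nu\in\cN_j,\,z\in Z_\nu}\big)\lesssim\min\big(2^{-j/2},\,\epsilon^{1/3}\big)\qquad\text{for all }\epsilon>0 .
\end{equation}

For $d=1,2$, define $G_{\nu,d}$ by $\widehat G_{\nu,d}=(2\pi i\eta_1)^{-d}\widehat G_\nu$. These transforms are again supported in $\Omega$ and uniformly bounded in $C^5$. The function $\Theta_{\nu,z}(x)=2^{-5j/2}G_{\nu,2}(M_\nu x-z)$ satisfies
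\begin{equation}\label{eq:Theta}
\partial_1\Theta_{\nu,z}(x)=2^{-j/2}G_{\nu,1}(M_\nu x-z),\qquad\partial_1^2\Theta_{\nu,z}=\psi_{\nu,z}.
\end{equation}

\begin{proposition}\label{prop:edge}
Let $\beta:[0,l]\to\bR^2$ be a unit speed $C^2$ arc with $l\le A$ and $|\beta''|\le A$. Let $a\in C^1([0,l])$ with $|a|+|a'|\lesssim1$, and let $d\in\{1,2\}$. Then \eqref{eq:goal} holds for
\[
c_{\nu,z}=2^{-j/2}\int_0^la(t)\,G_{\nu,d}(M_\nu\beta(t)-z)\,dt .
\]
\end{proposition}

\begin{proposition}\label{prop:smooth}
Let $g_0$ be supported in $[0,1]^2$ with $\|g_0\|_\infty\lesssim1$. Then \eqref{eq:goal} holds for $c_{\nu,z}=\ip{g_0}{\Theta_{\nu,z}}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider one of the two summands $g\chi_B$ of $f$ and a horizontal element $\psi=\psi_{\nu,z}$ of scale $j$. Write $\Theta=\Theta_{\nu,z}$. We have $\partial_1(g\,\partial_1\Theta-\Theta\,\partial_1g)=g\psi-\Theta\,\partial_1^2g$, so Green's formula gives
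\[
\int_Bg\,\psi\,dx=\oint_{\partial B}g\,\partial_1\Theta\,dx_2-\oint_{\partial B}(\partial_1g)\,\Theta\,dx_2+\int_B(\partial_1^2g)\,\Theta\,dx .
\]
On each arc $\beta$ of $\partial B$, the two line integrals are of the form in Proposition~\ref{prop:edge}. By \eqref{eq:Theta}, their amplitudes are $a=(g\circ\beta)\beta_2'$ and $a=4^{-j}(\partial_1g\circ\beta)\beta_2'$, both bounded in $C^1$. The last integral is covered by Proposition~\ref{prop:smooth}, since $g$ is real.

By subadditivity, the horizontal coefficients of $f$ at scale $j$ satisfy \eqref{eq:goal}. So do the vertical ones, by symmetry. The low-pass coefficients are $O(\omega(z))$, a single bump. Hence the full coefficient sequence obeys
\[
T_\epsilon\lesssim\epsilon^{1/2}+\sum_{j\ge0}\min(2^{-j/2},\epsilon^{1/3})\lesssim\epsilon^{1/3}\log(1/\epsilon),\qquad0<\epsilon\le1/2 .
\]
Take $\epsilon=(CN^{-1}\log N)^{3/2}$, with $C$ a large constant and $N$ so large that $\epsilon\le1/2$. By \eqref{eq:T}, the number of coefficients exceeding $\epsilon$ is $O(N/C)$, hence at most $N$. The squares of the others sum to $O(\epsilon^{4/3}\log N)=O(N^{-2}(\log N)^3)$. Now \eqref{eq:tail} proves the theorem. For the finitely many remaining $N$, use $\|f-f_N\|_2\le\|f\|_2\lesssim1$.
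\end{proof}

\subsection{Analysis of the Edge}\label{sec:edge}

We shall use that a function $F\in C^5(\bR^2)$ supported in $\Omega$ satisfies
\begin{equation}\label{eq:decay}
\Big|\int F(\eta)e^{2\pi i\eta\cdot x}\,d\eta\Big|\lesssim\|F\|_{C^5}\,\omega(x).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Put $\delta=2^{-3j/2}$. For fixed $\nu$, write $G=G_{\nu,d}$, $b(s)=a(2^{-j}s)$, and $y(s)=M_\nu\beta(2^{-j}s)$. Then
\[
c_{\nu,z}=\delta\int_0^{2^jl}b(s)\,G(y(s)-z)\,ds,\qquad y'(s)=(2^j\beta_1'+k_\nu\beta_2',\ \beta_2'),
\]
with $\beta'$ evaluated at $2^{-j}s$. The quantity $K(s)=1+|y_1'(s)|$ measures how far the shear is from the direction of the edge. Since $|k_\nu|\le2^j$,
\begin{equation}\label{eq:K}
|y'|\le K\lesssim2^j,\qquad|y''|\lesssim1,\qquad|b'|\lesssim2^{-j}\lesssim K^{-1}.
\end{equation}

\emph{Step 1: One integration by parts.} Write $G(y(s)-z)=\int\widehat G(\eta)e^{i\varphi}d\eta$ with $\varphi=2\pi\eta\cdot(y(s)-z)$, and let primes on $\varphi$ denote derivatives in $s$. On $\Omega$ we have $|\eta_1|\asymp1$ and $|\eta_2y_2'|\lesssim1$, so $1+|\varphi'|\asymp K$. With $m(t)=t/(1+t^2)$, direct differentiation gives
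\[
b\,e^{i\varphi}=\frac{d}{ds}\big(Qe^{i\varphi}\big)+Pe^{i\varphi},
\]
where
\[
Q=-ib\,m(\varphi'),\qquad P=\frac b{1+\varphi'^2}+ib'\,m(\varphi')+ib\,\varphi''\,m'(\varphi').
\]
By \eqref{eq:K}, $Q=O(1)$ and each term of $P$ is $O(K^{-2})$ on $\Omega$. The same bounds hold for all $\eta$-derivatives. Indeed, $\varphi'$ and $\varphi''$ are linear in $\eta$ with gradients $O(K)$ and $O(1)$, and each derivative of $m(t)$ or $(1+t^2)^{-1}$ gains a factor $(1+|t|)^{-1}$. Integrating in $s$ and applying \eqref{eq:decay} to $\widehat GQ$ and $\widehat GP$, we obtain
\begin{equation}\label{eq:pointwise}
|c_{\nu,z}|\lesssim\delta\sum_{s\in\{0,\,2^jl\}}\omega(y(s)-z)+\delta\int_0^{2^jl}K(s)^{-2}\,\omega(y(s)-z)\,ds .
\end{equation}

\emph{Step 2: Decomposition into bumps.} As $\nu$ runs through $\cN_j$, the endpoint terms in \eqref{eq:pointwise} form $O(2^j)$ bumps of height $\delta$. Since $2^j\delta=2^{-j/2}$ and $2^j\delta^{2/3}=1$, they satisfy \eqref{eq:goal} by \eqref{eq:bump}.

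Next, cut $[0,2^jl]$ into $O(2^j)$ intervals of length at most one, and fix one of them, $I$. It suffices to show that its contribution to $T_\epsilon$ is $O(\min(\delta,\delta^{2/3}\epsilon^{1/3}))$. Let $K_\nu$ be the value of $K$ at the left endpoint of $I$. By \eqref{eq:K}, $K\asymp K_\nu$ on $I$. Divide $I$ into $\lceil K_\nu\rceil$ equal pieces, on each of which $y$ moves by $O(1)$. The part of \eqref{eq:pointwise} coming from $I$ is then dominated by a sum of $\lceil K_\nu\rceil$ bumps of height $O(\delta K_\nu^{-3})$. By \eqref{eq:bump}, the contribution of $I$ to $T_\epsilon$ is at most a constant times
\begin{equation}\label{eq:sumnu}
\sum_{\nu\in\cN_j}\min\big(\delta K_\nu^{-2},\ \sqrt{\delta\epsilon}\,K_\nu^{-1/2}\big).
\end{equation}

\emph{Step 3: Counting the shears.} We claim that $\#\{\nu\in\cN_j:K_\nu\le t\}\lesssim t$ for $t\ge1$. If $|\beta_2'|\ge1/2$ at the chosen endpoint, then $K_\nu\le t$ confines $k_\nu$ to an interval of length $4t$, and (S2) applies. Otherwise $|\beta_1'|>\sqrt3/2$, so that $K_\nu\ge2^j/3$ for all $\nu$, while $\#\cN_j\lesssim2^j$. This proves the claim.

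Hence the $n$th smallest of the numbers $K_\nu$ is $\gtrsim n$, and \eqref{eq:sumnu} is at most a constant times
\[
\sum_{n\ge1}\min\big(\delta n^{-2},\ \sqrt{\delta\epsilon}\,n^{-1/2}\big).
\]
This sum is $O(\delta)$. Splitting it at $n_0=(\delta/\epsilon)^{1/3}$ shows that it is also at most $2\sqrt{\delta\epsilon n_0}+2\delta/n_0=4\delta^{2/3}\epsilon^{1/3}$, as required.
\end{proof}

\subsection{Analysis of the Smooth Region}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
By \eqref{eq:eta} and \eqref{eq:Theta}, $c_{\nu,z}=\ip{\tilde g}{\psi_{\nu,z}}$, where $\tilde g$ has Fourier transform $-(2\pi\xi_1)^{-2}\widehat g_0(\xi)\chi_{\{|\xi_1|\ge4^j/C_0\}}$. The frame identity gives
\begin{equation}\label{eq:bessel}
\sum_{\nu\in\cN_j}\sum_{z\in Z_\nu}|c_{\nu,z}|^2\le r\|\tilde g\|_2^2\lesssim2^{-8j}.
\end{equation}
Put $\|z\|_j=\max(4^{-j}|z_1|,2^{-j}|z_2|)$. For $t\ge1$, there are $O(2^{4j}t^2)$ pairs $(\nu,z)$ with $\|z\|_j\le t$. H\"older's inequality and \eqref{eq:bessel} therefore yield
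\[
\sum_{\|z\|_j\le4}|c_{\nu,z}|^{2/3}\lesssim(2^{4j})^{2/3}(2^{-8j})^{1/3}=1 .
\]
For $x\in[0,1]^2$ we have $\|M_\nu x\|_j\le2$. If $\|z\|_j>4$, it follows that $|M_\nu x-z|\ge2^{j-1}\|z\|_j$. Then \eqref{eq:decay} gives $|c_{\nu,z}|\lesssim2^{-15j/2}\|z\|_j^{-5}$, and summation over dyadic shells shows that
\[
\sum_{\|z\|_j>4}|c_{\nu,z}|^{2/3}\lesssim2^{-5j}\sum_{\|z\|_j>4}\|z\|_j^{-10/3}\lesssim2^{-5j}\,2^{4j}\le1 .
\]
Finally, $|c_{\nu,z}|\lesssim2^{-4j}$ by \eqref{eq:bessel}, so
\[
T_\epsilon(c)\le\sum_{\nu,z}|c_{\nu,z}|^{2/3}\min(|c_{\nu,z}|,\epsilon)^{1/3}\lesssim\min\big(2^{-4j/3},\epsilon^{1/3}\big).
\]
This implies \eqref{eq:goal}.
\end{proof}

\end{document}
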